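# The Noisy Kuramoto–Sivashinsky Equation as the Scaling Limit of a Lattice Model of Ion Sputtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations and formal expansions indicate that the lattice erosion model of Cuerno *et al.* obeys a noisy Kuramoto–Sivashinsky equation. We prove this as a scaling limit in 1+1 and 2+1 dimensions, with all coefficients explicit. The limit uses a tall erosion box, a slowly varying yield, and a temperature that need only grow like a power of the logarithm of the ripple wavelength. We also find where the proposed equation fails. In 1+1 dimensions, a second, conserved noise survives when the erosion probability is of the order of the inverse square of the wavelength.

---

An ion beam can carve regular ripples into a flat solid, and it can also leave the solid rough [1]. Cuerno *et al.* [2] saw both morphologies, one after the other, in simulations of a single lattice model. From its growth exponents and tilt dependence they identified the continuum description as the noisy Kuramoto–Sivashinsky (KS) equation. Lauritsen, Cuerno and Makse [3] later obtained this equation, and the form of its noise, by truncating the master equation. The truncation is uncontrolled, because thermal fluctuations make the discarded part of the surface current much larger than the current that shapes the ripples.

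Rigorous limits are known for weakly asymmetric growth, which leads to the Kardar–Parisi–Zhang (KPZ) equation [4], and for surface diffusion with real heights [5]. The erosion model is linearly unstable, has integer heights, and has no known stationary measure. For hop rates of its type, numerical evidence shows that even local equilibrium need not be Gibbsian [6]. To our knowledge it has remained open whether this model, or any lattice growth model, converges to a KS equation.

In this Letter we prove such a convergence, starting from a flat surface and continuing into the fully nonlinear regime. The main step writes the discarded current as a small martingale, without using a stationary measure.

We use the rules of Ref. [2], leaving free the half-height $M$ of the erosion box and the aspect ratio $\alpha$ of a cell. Heights $h_i\in\mathbb Z$ live on $(\mathbb Z/L\mathbb Z)^d$, with $d=1$ or $2$, and start at zero. Each site is chosen at rate one. We write $\Delta$ for the lattice Laplacian and $\nabla^c$ for the centered gradient.

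**(i)** *Erosion (probability $p$)* — The box consists of column $i$ and its $2d$ neighbors, between levels $h_i-M$ and $h_i+M$. Let $p_e$ be the occupied fraction of its $Z=(4d+1)M+2d$ noncentral cells. The top particle is removed with probability $Y(\varphi)p_e$, where $\tan\varphi=\alpha|\nabla^ch_i|$. If neighboring heights differ by at most $M$, then
$$p_e=(Z_0+\Delta h_i)/Z,\qquad Z_0=(2d+1)M+2d.\tag{1}$$
The yield is any fixed function with $Y(\varphi)=Y_0[1+y_1\tan^2\varphi+y_2\tan^4\varphi+O(\varphi^6)]$ and $Y_0>0$.

**(ii)** *Surface diffusion (probability $1-p$)* — A neighbor $j$ is picked uniformly. The top particle moves there with probability $[1+e^{\Delta\mathcal H/k_BT}]^{-1}$, where $\mathcal H=\frac J2\sum_{\langle i,j\rangle}(h_i-h_j)^2$. With $b=J/k_BT$, the exponent equals $b(\Delta h_i-\Delta h_j+2d+1)$.

The case $d=M=\alpha=1$ is the model simulated in Ref. [2].

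The continuum equation, on the unit torus and with $H(0)=0$, is
$$\partial_tH=\nu\Delta H-\Delta^2H+\frac\lambda2|\nabla H|^2+\sqrt{|\nu|}\,\xi+\sqrt{2\theta}\,\nabla\!\cdot\zeta .\tag{2}$$
Here $\nu<0$, and $\xi,\zeta$ are independent space-time white noises. For $\theta=0$ this is the equation proposed in Ref. [2], up to a change of units.

We define its solution in the manner of Da Prato and Debussche [7]. Let $\mathcal G_t=e^{t(\nu\Delta-\Delta^2)}$, and let $X$ solve (2) with $\lambda=0$. Put $X^\eta(t)=\mathcal G_\eta X(t-\eta)$, with $X=0$ at negative times. Let $\Xi$ be the limit as $\eta\to0$ of the space-time distribution $|\nabla X^\eta|^2-\mathbb E|\nabla X^\eta|^2$. Then $H=X+B$, where
$$B=\mathcal G*\Big[\tfrac\lambda2\Xi+\lambda\nabla\!\cdot(X\nabla B)-\lambda X\Delta B+\tfrac\lambda2|\nabla B|^2\Big].\tag{3}$$
We show below that $X$ is continuous and that $\mathcal G*\Xi$ is continuous with values in $C^2$. Since $\|\nabla^3\mathcal G_t\|_{L^1}\le Ct^{-3/4}$, contraction gives a unique $C^2$ solution up to a maximal time $t^*$. For $d=1$ and $\theta=0$, $H$ is the usual mild solution minus a deterministic function of time.

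The scales of height and time are
$$A=(Z_0L^{2-d})^{1/2},\qquad t_L=\frac{4dL^4}{(1-p)b},$$
and the dimensionless parameters are
$$\nu_L=-\frac{4d\,pY_0L^2}{(1-p)bZ},\qquad \mu_L=\alpha^2Z_0A,\qquad \theta_L=\frac1{bZ_0}.\tag{4}$$

**Theorem.** *There is an absolute constant $C_0$ with the following property. Let $p,b,M,\alpha$ depend on $L$ so that $\nu_L,\mu_L,\theta_L$ have finite limits $\nu<0,\mu,\theta$. Assume that, for some $c>0$,*
$$cL^{d-3}\le p\le1-c,\qquad L^{-1/c}\le b\le(\log L)^{-C_0}.$$
*Let $H$ solve (2) with $\lambda=2\nu\mu y_1$. For every $\bar t>0$ there are deterministic functions $V_L(t)$ and a coupling such that*
$$\sup_{t\le\bar t}\,\max_i\Big|\frac{h_i(t_Lt)+V_L(t)}{A}-H(i/L,t)\Big|\longrightarrow0$$
*in probability on the event $\{\bar t<t^*\}$. For $d=1$, $t^*=\infty$ almost surely.*

First we treat the part of the dynamics that does not involve the angle dependence of $Y$.

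*Conventions* — We drop the subscript from $\nu_L,\mu_L,\theta_L$. We measure time in units of $t_L/L^4$, so all times lie below $t_{\max}=\bar tL^4$. Put
$$\varepsilon=\sqrt b,\qquad g=\varepsilon h,\qquad \omega=(\theta L^{d-1})^{1/2},\qquad \gamma=|\nu|/(\theta L^2).$$
The hypotheses give
$$h/A=\omega L^{-1/2}g,\qquad \frac1{CL}\le\omega\le C,\qquad\gamma\le C,\qquad\gamma\omega^2=|\nu|L^{d-3}.\tag{5}$$

Constants $C$ do not depend on $L$. Let $\Lambda=(\log L)^4$. The symbol $\delta$ denotes a bound $C\varepsilon\Lambda^k$, with an absolute exponent $k$ that increases finitely many times. We choose $C_0$ so that every such bound tends to zero.

Further, $\nabla^m$ is any lattice difference of order $m$, and $|\cdot|_q$ is the lattice $\ell^q$ norm. The moment norm $\|\cdot\|_n$ is used for $2\le n\le C\log L$. "Whp" means with probability tending to one.

*Equation of motion* — An event $a$ is either a hop along a directed edge $e=(i,j)$ or an erosion at a site $i$. It changes $g$ by $\varepsilon v_a$, where $v_e=\mathbf 1_j-\mathbf 1_i$ and $v_i=-\mathbf 1_i$. Its rate is $\varepsilon^{-2}r_a$, with
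$$r_e=\frac{2}{1+e^{\varepsilon z_e+(2d+1)\varepsilon^2}},\qquad z_e(g)=\Delta g_i-\Delta g_j,\qquad r_i=\gamma(1+\varepsilon\theta\Delta g_i+\beta_i).$$
The last equation defines $\beta_i$. Put $\bar r_e=1$, $\bar r_i=\gamma$, and $\rho_e=(r_e-1)/\varepsilon+z_e/2$.

Let $W_a$ be $\varepsilon$ times the compensated number of events $a$. These martingales are orthogonal, with jumps $\varepsilon$ and brackets $\int r_a\,dt$. Exactly,
$$dg=\Big[\mathcal Ag+\sum_e\rho_ev_e-\frac\gamma\varepsilon(1+\beta)\Big]dt+\sum_av_a\,dW_a,\qquad\mathcal A=\nu L^{-2}\Delta-\Delta^2.\tag{6}$$

With $\ell_t=(1+t)^{1/4}$, the kernel $G_t=e^{t\mathcal A}$ satisfies
$$|\nabla^mG_t|_q\le C\ell_t^{-m-d(1-1/q)}.\tag{7}$$
Indeed, integration by parts in the Fourier integral on $\mathbb Z^d$ gives the pointwise bound $C\ell_t^{-m-d}(1+|i|/\ell_t)^{-d-1}$. We then periodize, using $\ell_t\le CL$.

*Slow and fast fields* — Write $g=w+f$, where
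$$\dot w=\mathcal Aw-\gamma(1+\beta)/\varepsilon,\qquad w(0)=0.$$
Let $\tau$ be the first time that
$$\max_{1\le m\le3}\omega L^{m-1/2}|\nabla^mw|_\infty=\Lambda .\tag{8}$$
After $\tau$ we continue $f$ as an auxiliary process, setting $w=\beta=0$ in $r_a$ and $\rho_e$.

Let $\sigma$ be the first time that $|\nabla^2f|_\infty>c_0\Lambda$ or $\omega|\nabla f|_\infty>\Lambda$, where $c_0$ is a small constant. All stochastic integrals are stopped at $\sigma$. We will show that whp neither time precedes $t_{\max}$.

Before both times, $|\nabla h|\le C\Lambda/(\omega\varepsilon)\le\delta M$, so (1) applies. With $\bar u=\omega\nabla^cg$, we have $\tan^2\varphi=\mu\omega\varepsilon L^{1/2-d}|\bar u|^2$. The rescaled forcing $\mathcal N=-\omega L^{7/2}\gamma\beta/\varepsilon$ is therefore
$$\mathcal N=\nu\mu L(1+\varepsilon\theta\Delta g)\big(y_1|\bar u|^2+y_2\mu\omega\varepsilon L^{1/2-d}|\bar u|^4\big)+O(\delta).\tag{9}$$
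In particular $|\mathcal N|\le C\Lambda^2L$. Also $r_a=\bar r_a(1+O(\delta))$ at all times before $\sigma$.

*Polynomial observables* — A *variable of age $s\le t_{\max}$* is one of the linear forms $z_e(G_sf)$ or $L^{-1}(\Delta G_sf)_i$. By (7) and the choice of $c_0$, every variable is bounded by $\Lambda$ before $\sigma$.

A *polynomial* $F$ is a formal sum or integral of monomials in these variables. Its norm $\|F\|$ is the total absolute mass of its coefficients, a monomial of degree $k$ having weight $\Lambda^k$. This norm is submultiplicative, and $|F(f)|\le\|F\|$ before $\sigma$.

As functions of $z_e$, both $r_e-1$ and $\rho_e$ are analytic and bounded by $\delta$ in the disk of radius $4\Lambda$. Let $\tilde r_e,\tilde\rho_e$ be the Taylor polynomials of $r_e,\rho_e$ of degree $C\log L$, evaluated at $z_e(f)$. Let $\tilde r_i=\gamma(1+\varepsilon\theta\Delta f_i)$. Cauchy's estimate, (8) and (9) give, before $\sigma$,
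$$\|\tilde\rho_e\|\le\delta,\qquad\|\tilde r_a-\bar r_a\|\le\delta(\bar r_a+L^{-1}),$$
$$|\rho_e-\tilde\rho_e|+|r_a-\tilde r_a|\le\mathfrak e:=\delta L^{-5/2}/\omega.\tag{10}$$
The macroscopic current has size $L^{-5/2}/\omega$, so errors of size $\mathfrak e$ will be negligible.

Let $\partial_a$ be the derivative along $v_a$. Define
$$D_aF=\frac{F(f+\varepsilon v_a)-F(f)}\varepsilon,\qquad E_a=\frac{D_a-\partial_a}\varepsilon.$$
Polynomials inside stochastic integrals are evaluated at $f(s^-)$.

**Lemma 1.** *Let $F$ have degree $O(\log^2L)$ and ages at most $t_{\max}-t$. There are polynomials $F_s$, $0\le s\le t$, with $F_0=F$, of degree $O(\log^2L)$ and with ages increased by at most $s$. They depend linearly and translation-covariantly on $F$, and*
$$\|F_s\|\le C\|F\|,\qquad\sum_e\|D_eF_s\|\le C\ell_s^{-4}\|F\|,\qquad\sum_i\|D_iF_s\|\le C\ell_s^{-3}\|F\|.\tag{11}$$
*On $\{t<\sigma\}$,*
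$$F(f(t))=F_t(0)+\int_0^t\sum_aD_aF_{t-s}\,dW_a(s)+O(\mathfrak e\|F\|).\tag{12}$$

*Proof.* This is a perturbed test function argument [8], carried to order $\log L$. Let $U_sF=F\circ G_s$. It increases all ages by $s$ and preserves the norm.

By (7) and $\ell_s\le CL$, any variable $\chi$ of age at least $s$ satisfies
$$\sum_e|\partial_e\chi|\le C\ell_s^{-4},\qquad \sum_i|\partial_i\chi|\le C\ell_s^{-3}.$$
Each differentiation of a monomial also costs its degree divided by $\Lambda$, which is $O(\log^{-2}L)$. Since $E_a$ contains only derivatives of order at least two,
$$\sum_e\big(\|\partial_eU_sF\|+\|D_eU_sF\|\big)+\sum_a\|E_aU_sF\|+\ell_s^{-1}\sum_i\|D_iU_sF\|\le\frac{C\|F\|}{(1+s)\log^2L}.\tag{13}$$

Put $Q=\sum_e\tilde\rho_e\partial_e+\sum_a\tilde r_aE_a$, and define
$$F^0_s=U_sF,\qquad F_s^{j+1}=\int_0^sU_{s-s'}QF^j_{s'}\,ds',\qquad F_s=\sum_{j\le N}F^j_s .$$
Choose $N=O(\log L)$ so that $2^{-N}\le\mathfrak e$. All degrees then remain $O(\log^2L)$.

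The convolution of $(1+s)^{-1}$ with itself is at most $C(1+s)^{-1}\log L$. By induction from (13), for large $L$,
$$\|QF^j_s\|\le\frac{C2^{-j}\|F\|}{(1+s)\log^2L}.$$
Applying (13) once more gives (11). It also gives $\sum_e\|\partial_eF_s\|+\sum_a\|E_aF_s\|\le C\|F\|/(1+s)$.

By construction $\dot F_s=(\partial_{\mathcal Af}+Q)F_s-QF_s^N$. Hence the drift of $s\mapsto F_{t-s}(f(s))$ is
$$QF^N_{t-s}+\sum_e(\rho_e-\tilde\rho_e)\partial_eF_{t-s}+\sum_a(r_a-\tilde r_a)E_aF_{t-s}.$$
By (10) this is $O(\mathfrak e\|F\|/(1+t-s))$. Integration gives (12), with the logarithm absorbed in $\delta$. ∎

*The surface current* — Apply Lemma 1 to $F=\tilde\rho_e$, and call the resulting polynomials $F_{e,s}$. The number $F_{e,s}(0)$ is the same for all translates of $e$, so $\sum_eF_{e,s}(0)v_e=0$. Duhamel's formula then gives $f=\hat f+R$ before $\sigma$, where
$$\hat f(t)=\int_0^t\sum_aK_a(t-s)\,dW_a(s),\qquad K_a(t)=G_tv_a+\int_0^t\sum_eG_{t-s}v_e\,D_aF_{e,s}\,ds.$$
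The remainder is $R=\int_0^t\sum_eG_{t-s}v_e\,O(\mathfrak e)\,ds$. By (7),
$$\omega L^{m-1/2}|\nabla^mR|_\infty\le\delta,\qquad 0\le m\le3.\tag{14}$$

Let $K_a^0(t)=G_tv_a$, and take $m\le2$ and $q=1,2$. Regard $\|(\nabla^mK_a(t))_i\|$ as a function of $a$. Its $\ell^q$ norm is at most
$$C\ell_t^{-m-1-d(1-1/q)}\ \text{ on hops},\qquad C\ell_t^{-m-d(1-1/q)}\ \text{ on erosions}.\tag{15}$$
For $K^0$ this is (7). For $K-K^0$ it holds with an extra factor $\delta$. To see this, convolve (7) with (11); only a logarithm is lost, since $m+1+d(1-1/q)\le4$.

By (5), $\omega\sqrt\gamma\le C\ell_t^{(d-3)/2}$. Thus $\Gamma_t(i,a)=\omega\|(\nabla^mK_a(t))_i\|$ satisfies
$$|\sqrt{\bar r}\,\Gamma_t|_1\le C\ell_t^{(d-3)/2-m},\qquad|\sqrt{\bar r}\,\Gamma_t|_2\le C\ell_t^{-3/2-m},$$
$$|\Gamma_t|_1\le C\ell_t^{-m},\qquad|\Gamma_t|_2\le C\omega\ell_t^{-m-1/2}.\tag{16}$$

We use Rosenthal's inequality [9]: a martingale $\mathcal M$ starting at zero satisfies
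$$\|\mathcal M\|_n\le Cn\big(\|\langle\mathcal M\rangle^{1/2}\|_n+\|\text{largest jump}\|_n\big).$$
Bound the $n$th power of the largest jump by the sum over all jumps. For predictable $\kappa_a$ with $\|\kappa_a(s)\|_n\le\bar\kappa_a(s)$, this gives
$$\Big\|\int\sum_a\kappa_a\,dW_a\Big\|_n\le Cn\Big[\Big(\int\sum_a\bar r_a\bar\kappa_a^2\,ds\Big)^{1/2}+\varepsilon\sup\bar\kappa\Big].\tag{17}$$

From (15)–(17), $\|\nabla^2\hat f\|_n+\|\omega\nabla\hat f\|_n\le Cn$. Take $n=C\log L$. A union bound shows that whp both fields are $O(\log L)$ at all sites and all times of a grid of mesh $L^{-C}$.

Rates and drifts are bounded by a power of $L$. For a fine enough grid, whp $f$ therefore changes by $O(\varepsilon)$ between grid times. Together with (14), this keeps $f$ below the thresholds defining $\sigma$. Hence $\Omega=\{\sigma>t_{\max}\}$ holds whp.

From now on, moments of fields are taken on $\Omega$. Stochastic integrals remain stopped at $\sigma$, so (17) still applies.

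*The linear limit* — Let $X_L=\omega L^{-1/2}\hat f$, and define $X^0_L$ likewise with $K^0$ in place of $K$. By (16) and (17), $\|X_L-X_L^0\|_n\le\delta$. The same grid argument makes this bound uniform whp.

Let $\varrho=|i-i'|+|t-t'|^{1/4}$ denote parabolic distance. By (7), an increment of the kernel at lag $s$ gains a factor $\min(1,\varrho/\ell_s)$. Increments of $X^0_L$ therefore have norm at most $Cn[(1+\varrho)/L]^{1/2}$. Kolmogorov's criterion for $\varrho\ge1$ and the grid argument for $\varrho<1$ give tightness, with continuous limits.

Each Fourier mode of $X_L^0$ solves a linear equation driven by a martingale with vanishing jumps. For a smooth spatial test function $\psi$, (5) shows that the bracket per unit macroscopic time tends to
$$|\nu|\int\psi^2+2\theta\int|\nabla\psi|^2 .$$
The martingale central limit theorem [10] gives $X_L\Rightarrow X$.

Next we treat the nonlinear terms (9). They can be large pointwise, so we estimate their space-time averages.

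*Products of gradients* — A *test function at scale $\ell$*, for $1\le\ell\le CL$, is a function $\phi_i(t)$ supported in a time interval of length $\ell^4$, with
$$|\phi(t)|_1\le\ell^{-4},\qquad|\phi(t)|_\infty\le\ell^{-4-d}.$$
Write $\langle\phi,\Phi\rangle=\int\sum_i\phi_i\Phi_i\,dt$.

Suppose $\Phi_i(t)=\int_0^t\sum_a\kappa_{i,a}(t,s)\,dW_a(s)$ and $\|\kappa_{i,a}(t,s)\|_n\le\Gamma_{t-s}(i,a)$. Suppose also that $\Gamma$ is translation invariant and $|\Gamma_t|_1\le C\ell_t^{-1}$. Then
$$\|\langle\phi,\Phi\rangle\|_n\le Cn\Big[\ell^{-2-d/2}\!\int_0^{\ell^4}\!|\sqrt{\bar r}\,\Gamma_t|_1dt+\Big(\int_{t>\ell^4}\!|\sqrt{\bar r}\,\Gamma_t|_2^2dt\Big)^{1/2}+\ell^{-2}\Big].\tag{18}$$
This is (17) combined with Young's inequality. We use the $L^2$ norm of $\phi$ for short lags, its $L^1$ norm for long lags, and its supremum for the jump term.

A *factor of order $m=1,2$* is a martingale in $s$ of the form
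$$\Psi_i(t;s)=\int_0^s\sum_a\kappa_a(t-s')\,dW_a(s'),\qquad\kappa_a=\omega(\nabla^mK_a)_i .$$
Its final value is $\omega\nabla^m\hat f_i(t)$. By (16) and (17), $\|\Psi_i(t;s)\|_n\le Cn\ell_{t-s}^{-1/2}$.

**Lemma 2.** *Let $F$ be as in Lemma 1. Let $\Phi_i(t)$ be the translate of $F$ by $i$, evaluated at $f(t)$, times at most five factors $\Psi_i(t+s_j;t)$ with $0\le s_j\le t_{\max}-t$. There is a deterministic $c(t)=O(\|F\|)$ such that*
$$\|\langle\phi,\Phi-c\rangle\|_n\le Cn^6\|F\|\,\ell^{-1/2}.$$
*If no factor has order one, $\ell^{-1/2}$ can be replaced by $\ell^{-1}$.*

*Proof.* Take $\|F\|=1$ and use induction on the number of factors. With none, the claim follows from (11), (12) and (18), since $\mathfrak e\le\delta L^{-3/2}$.

In general, apply Itô's product rule in $s$ to $F_{t-s}(f(s))\prod_j\Psi_i(t+s_j;s)$. Its initial value is deterministic and independent of $i$.

Every term of the martingale part contains at least one kernel, $D_aF_{t-s}$ or $\kappa_a$. Further kernels are bounded, and the remaining factors have joint norm at most $Cn^5$. By (18), a kernel of order one contributes $\ell^{-1/2}$ and the other kernels contribute $\ell^{-1}$.

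Apart from the error in Lemma 1, every drift term contains $r_a$ times at least two kernels, summed over $a$. By (11) and (16), the norm $\Gamma$ of any kernel obeys
$$\int\sum_a\bar r_a\Gamma^2\,dt\le C,\qquad\int\sum_a\Gamma^2\,dt\le C(1+\omega^2L).$$
Replacing $r_a$ by $\tilde r_a$ thus costs at most $Cn^5\mathfrak e(1+\omega^2L)\le\delta L^{-3/2}$.

After this replacement, the drift at lag $t-s$ is a sum of fields of the same form with fewer factors. By (10) and Cauchy–Schwarz, the norms of their polynomials have integral $O(1)$ over the lag. Apply the induction hypothesis with $\phi$ shifted in time. ∎

The square needs a sharper bound. For each component $\Psi$ of $\omega\nabla^c\hat f$,
$$\Psi^2=\int_0^t\sum_a(2\Psi\kappa_a+\varepsilon\kappa_a^2)\,dW_a+\int_0^t\sum_ar_a\kappa_a^2\,ds.\tag{19}$$
The first integrand has norm at most $Cn\ell_{t-s}^{-1/2}\Gamma_{t-s}$. By (18), its contribution to an average is $O(n^2/\ell)$.

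In the second integral, replace $r_a$ by $\tilde r_a$ as above. Subtract the deterministic sum $\sum_a\bar r_a(\kappa_a^0)^2$, where $\kappa^0$ is built from $K^0$. By (10) and (16), the remaining polynomial has norm at most $\delta(\ell_{t-s}^{-5}+L^{-1}\ell_{t-s}^{-3})$. This has integral $O(\delta)$, so Lemma 2 bounds the contribution by $\delta/\ell$.

Thus, for a deterministic $c(t)$, the field $\Xi_L=L(|\omega\nabla^c\hat f|^2-c(t))$ satisfies
$$\|\Xi_L\|_n\le Cn^2L,\qquad\|\langle\phi,\Xi_L\rangle\|_n\le Cn^2L/\ell.\tag{20}$$

*Smoothing* — Let $\mathcal I\Theta(t)=L^{-4}\int_0^tG_{t-s}\Theta(s)\,ds$. Suppose $\Theta$ obeys (20) with a number $k_n$ in place of $Cn^2$. Cut $\nabla^mG$ into dyadic time intervals. By (7), each piece is $C\ell^{4-m}$ times a test function at scale $\ell$. Hence, for $m\le3$,
$$\|L^m\nabla^m\mathcal I\Theta\|_n\le Ck_n\sum_\ell(\ell/L)^{3-m}\le Ck_n\log L.\tag{21}$$
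For $n\ge\log L$, the same bound holds for the supremum over sites and times. Use a union bound at integer times and the pointwise bound on $\Theta$ in between.

For $m\le2$, the gain $\min(1,\varrho/\ell)$ bounds increments by $Ck_n(\varrho/L)^{1/2}$. It follows that $\mathcal I\Xi_L$ and its first two rescaled differences are tight in the uniform norm. Its rescaled third differences are $O(\log^3L)$ in probability.

To identify the limit, test $\Xi_L$ against a smooth macroscopic function, so that $\ell\asymp L$. The centered second integral in (19) contributes $O(\delta)$. By (18), lags below $\eta L^4$ in the first integral contribute $O(\eta^{(d+2)/8})+o(1)$ in $L^2$.

The rest of the first integral contributes $L[\Psi(t;s)^2-\langle\Psi\rangle_s]$, with $s=t-\eta L^4$. By the linear limit, its sum over components converges jointly with $X_L$ to $|\nabla X^\eta|^2-\mathbb E|\nabla X^\eta|^2$. Letting $\eta\to0$ shows that $\Xi$ exists and that
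$$(X_L,\mathcal I\Xi_L)\Rightarrow(X,\mathcal G*\Xi).\tag{22}$$
The convergence is uniform and includes two derivatives of the second component.

*Higher terms of the yield* — We claim that whp, for $t\le\tau$,
$$\mathcal I\mathcal N=\nu\mu y_1\,\mathcal I(L|\bar u|^2)+c(t)+\mathcal R,\qquad L^m|\nabla^m\mathcal R|_\infty\le\delta\quad(m\le3),\tag{23}$$
with $c(t)$ deterministic. By (7), a forcing that is pointwise $O(\delta)$ can be absorbed in $\mathcal R$. For $d=2$ this covers all the other terms of (9), because $\theta L\le C$.

For $d=1$, put $u_i=\omega(g_{i+1}-g_i)$. The cubic term of (9) is $O(\varepsilon L)$ times
$$(u_i-u_{i-1})\bar u_i^2=\tfrac13(u_i^3-u_{i-1}^3)-\tfrac1{12}(u_i-u_{i-1})^3 .$$
The first part is a difference. Moving the difference onto $G$ and using $|u|\le C\Lambda$ gives the bound required in (23).

In the second part, (8) and (14) let us replace $g$ by $\hat f$ at pointwise cost $O(\delta)$. It then has three factors of order two. By Lemma 2, its centered averages are $O(\varepsilon n^6L/\ell)$.

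The quartic and quintic terms have prefactor $O(\varepsilon L^{1/2})$, and the same replacement again costs $O(\delta)$. By Lemma 2, their centered averages are $O(\varepsilon n^6(L/\ell)^{1/2})$. In both cases (21) applies with $k_n=C\varepsilon n^6$. This proves (23).

*Convergence* — Let $B_L=\omega L^{-1/2}(w+R)+V_L/A$, where $V_L$ cancels the deterministic, spatially constant terms found above. For $t\le\tau$, the rescaled height is $X_L+B_L$. By (14) and (23), whp
$$B_L=\nu\mu y_1\,\mathcal I\big[\Xi_L+2L^2\nabla^cX_L\cdot\nabla^cB_L+L^2|\nabla^cB_L|^2\big]+\mathcal R',\tag{24}$$
where $\mathcal R'$ obeys the bound in (23). In each coordinate direction, write the cross term using
$$\psi_i(X_{i+1}-X_{i-1})=(\psi X)_{i+1}-(\psi X)_{i-1}-X_{i+1}(\psi_{i+1}-\psi_i)-X_{i-1}(\psi_i-\psi_{i-1}).$$
Equation (24) then becomes the lattice form of (3), with no difference acting on $X_L$ alone.

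By Skorokhod's theorem, choose a coupling in which (22) holds almost surely. Work on $\{\bar t<t^*\}$ and return to macroscopic time.

For each $t>0$, Fourier series show that the rescaled kernels $L^{d+m}\nabla^mG_{L^4t}$ converge uniformly to the derivatives of $\mathcal G_t$. For $m\le3$, their $L^1$ norms are at most $Ct^{-3/4}$. By dominated convergence, $B$ sampled on the lattice solves (24) up to $o(1)$ in the rescaled $C^2$ norm.

The distance $\mathcal D(t)$ between $B_L$ and $B$ in that norm therefore satisfies, up to $\tau$,
$$\mathcal D(t)\le o(1)+C'\int_0^t(t-s)^{-3/4}\big[\mathcal D(s)+\mathcal D(s)^2\big]ds .$$
Here $o(1)$ tends to zero in probability, and the random constant $C'$ does not depend on $L$. Since $\mathcal D$ is continuous, Gronwall's inequality gives $\sup\mathcal D\to0$.

The first two rescaled differences of $B_L$ are thus bounded in probability. By (24), (7) and (21), the third is $O(\log^3L)=o(\Lambda)$. In view of (14), the threshold (8) is whp not reached. This proves the convergence.

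*Global existence for $d=1$* — Put $P=\frac\lambda2\mathcal G*\Xi$ and $v=\partial_x(B-P)$. Since $\int v^2v_x=0$,
$$\frac12\frac d{dt}\int v^2=\int\Big[-v_{xx}^2+|\nu|v_x^2+\lambda X\,\partial_x\big(v_x(P_x+v)\big)-\tfrac\lambda2v_x(P_x^2+2P_xv)\Big].$$
On bounded time intervals $X$, $P_x$ and $P_{xx}$ are bounded. Using $\int v_x^2\le\|v\|_{L^2}\|v_{xx}\|_{L^2}$, the right side is at most $C'(1+\int v^2)$.

Hence $B_x^2$ stays bounded in $L^1$. Since $\|\partial_x^2\mathcal G_t\|_{L^\infty}\le Ct^{-3/4}$, the quadratic term of (3) stays bounded in $C^2$. The other terms are at most linear in $B$, so $t^*=\infty$. This completes the proof of the Theorem. ∎

Finally, we compare the Theorem with the simulations of Ref. [2]. In lattice units, the bare erosion speed is $v_0=pY_0Z_0/Z$, and the coefficients of the equation proposed there are
$$\nu_{\rm lat}=-\frac{pY_0}Z,\qquad\kappa=\frac{(1-p)J}{4d\,k_BT},\qquad\lambda_{\rm lat}=-2v_0y_1\alpha^2,\qquad2D=v_0 .$$
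Only the value and curvature of the yield at normal incidence enter. The fastest growing ripple has wavelength $2\pi L\sqrt{2/|\nu|}$. Since $\nu$ and $\bar t$ are arbitrary, the limit covers any fixed number of ripples and growth times. The probability $p=1/2$ used in the simulations is allowed.

The ratio of the two noise intensities at the ripple wavenumber is $\theta=k_BT/(JZ_0)$. For $d=1$, it vanishes in the limit exactly when $pL^2\to\infty$. If $pL^2$ has a finite positive limit, then $\theta>0$, and $H$ has the local roughness of Brownian motion. Solutions without the conserved noise are continuously differentiable, so no choice of coefficients in the equation of Ref. [2] describes this case. At this threshold, the box height as well as the temperature can be a power of $\log L$.

Two questions are not settled here. The Theorem does not cover a fixed temperature or the $3\times3$ box; at the simulated values $b=5$ and $M=1$, Eq. (4) gives $\theta=1/25$, which only suggests that the conserved noise is weak there. We also do not prove that (2) has KPZ exponents at large scales, for which the evidence comes from simulations and renormalization-group calculations [11]. The Theorem shows that any limit law for the height in (2) also holds for the 1+1 dimensional lattice model, when $L\to\infty$ is taken first.

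---

[1] E. Chason *et al.*, Phys. Rev. Lett. **72**, 3040 (1994); E. A. Eklund *et al.*, *ibid.* **67**, 1759 (1991). The instability was explained by R. M. Bradley and J. M. E. Harper, J. Vac. Sci. Technol. A **6**, 2390 (1988).

[2] R. Cuerno, H. A. Makse, S. Tomassone, S. T. Harrington, and H. E. Stanley, Phys. Rev. Lett. **75**, 4464 (1995).

[3] K. B. Lauritsen, R. Cuerno, and H. A. Makse, Phys. Rev. E **54**, 3577 (1996). For the formal method, see D. D. Vvedensky, A. Zangwill, C. N. Luse, and M. R. Wilby, *ibid.* **48**, 852 (1993).

[4] L. Bertini and G. Giacomin, Commun. Math. Phys. **183**, 571 (1997); M. Hairer and J. Quastel, Forum Math. Pi **6**, e3 (2018). For exclusion processes without an explicit invariant measure, see K. Yang, arXiv:2409.10513.

[5] A. Savu, arXiv:math/0506001.

[6] Y. Gao, A. E. Katsevich, J.-G. Liu, J. Lu, and J. L. Marzuola, arXiv:2003.07236; A. Katsevich, arXiv:2108.03527.

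[7] G. Da Prato and A. Debussche, J. Funct. Anal. **196**, 180 (2002). This decomposition was combined with jump-martingale estimates for the Ising–Kac model by J.-C. Mourrat and H. Weber, Commun. Pure Appl. Math. **70**, 717 (2017). Our treatment of the square follows that idea.

[8] G. C. Papanicolaou, D. W. Stroock, and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III (1977).

[9] D. L. Burkholder, Ann. Probab. **1**, 19 (1973). The dependence on $n$ is from P. Hitczenko, *ibid.* **18**, 1656 (1990). The continuous-time form follows by discretization.

[10] S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, New York, 1986), Theorem 7.1.4. We use the following case: martingales with uniformly vanishing jumps, whose continuous brackets converge in probability to $t$ times a constant matrix, converge to Brownian motion with that covariance.

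[11] R. Cuerno and K. B. Lauritsen, Phys. Rev. E **52**, 4853 (1995); K. Ueno, H. Sakaguchi, and M. Okamura, *ibid.* **71**, 046138 (2005); L. Gosteva, N. Wschebor, and L. Canet, arXiv:2607.15784.
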